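\documentclass{article}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\def\C{{\mathbb C}}
\def\P{{\mathbb P}}
\def\Q{{\mathbb Q}}
\def\Z{{\mathbb Z}}
\def\cE{{\mathcal E}}
\def\cF{{\mathcal F}}
\def\cG{{\mathcal G}}
\def\cI{{\mathcal I}}
\def\cO{{\mathcal O}}
\def\cV{{\mathcal V}}
\def\fm{{\mathfrak m}}

\title{Holomorphic Even Contact Structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\noindent {\bf Abstract:}
Projective contact manifolds are uniruled, and so are the two series of Engel manifolds studied by Presas and Sol\'a Conde. We show that even contact structures behave very differently. The fundamental group of any projective manifold is that of an even contact fourfold with semiample canonical bundle, and in dimension $2n$ every Kodaira dimension $0,1,\dots,2n-1$ occurs. Our examples come from translations of abelian varieties. We prove that, when the first Chern class vanishes, every even contact structure has such translation symmetries on a finite \'etale cover.

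\tableofcontents

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction.}\label{sec:intro}

Very few distributions keep their local form under all small perturbations. Those that do are called topologically stable, and they fall into four classes (see \cite{Mo} and, for the holomorphic setting, \cite{PS}): line fields, contact structures, even contact structures and Engel structures. For each class one would like to know which projective manifolds carry it.

The contact case is the model answer. A theorem of Demailly \cite{De}, together with \cite{BDPP}, shows that a projective contact manifold is uniruled. By \cite{KPSW} it is then a projectivized tangent bundle or a Fano manifold. Proofs that the Fano ones are homogeneous have appeared recently \cite{OAI,HLW}, and the non-projective K\"ahler case is treated in \cite{Li}.

Presas and Sol\'a Conde \cite{PS} began to apply this strategy to Engel structures, and to the even contact structures that underlie them. An even contact structure on a manifold $X$ of dimension $2n\geq 4$ is a maximally non-integrable hyperplane field $\cE\subset T_X$. It contains a distinguished line field $L$, its kernel. They proved that if $X$ is projective and $L^{-1}$ is not nef, then $X$ is a $\P^1$-bundle over a contact manifold. They also derived uniruledness criteria for Engel manifolds from Demailly's theorem. The first question left by this approach is whether an even contact structure is enough to force uniruledness. If it is not, one may still hope that the exceptions have a very special topology. Our main result answers the question negatively and shows that the fundamental group of the exceptions is unrestricted.

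\begin{thm}\label{main-thm}
Let $\Gamma$ be the fundamental group of a smooth complex projective variety. There exists a smooth projective fourfold $X$ such that:
\begin{itemize}
\item $\pi_1(X)\cong\Gamma$,
\item $\omega_X$ is semiample and $\kappa(X)=2$, so that $X$ is not uniruled,
\item $X$ carries families of even contact structures of arbitrarily large dimension.
\end{itemize}
In particular there are simply connected even contact manifolds which are not uniruled.
\end{thm}

Uniruledness fails in higher dimensions as well.

\begin{thm}\label{thm:kodaira}
For every $n\geq 2$ and every $0\leq k\leq 2n-1$ there is a projective even contact manifold of dimension $2n$ with semiample canonical bundle and Kodaira dimension $k$.
\end{thm}

Both theorems rely on twisted $1$-forms invariant under an abelian variety. For manifolds with vanishing first Chern class we prove that such symmetries are unavoidable. Below, a Calabi--Yau manifold is a simply connected projective manifold of dimension $m\geq 2$ with holonomy $SU(m)$; projective K3 surfaces are included.

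\begin{thm}\label{thm:c1}
Let $X$ be a projective even contact manifold of dimension $2n\geq4$ with $c_1(X)=0$ in $H^2(X,\Q)$. After replacing $X$ by a finite \'etale cover, either:
\begin{itemize}
\item $X$ is a non-simple abelian fourfold, and $\cE$ is invariant under an abelian subvariety of dimension $2$ or $3$, or
\item $X=Y\times A$, where $Y$ is a Calabi--Yau manifold, $A$ is an abelian variety with $1\leq\dim A\leq n+1$, and $\cE$ is invariant under $A$.
\end{itemize}
Conversely, every non-simple abelian fourfold, and every product of a projective K3 surface and an abelian surface, has an even contact structure.
\end{thm}

Thus the even contact abelian varieties are exactly the non-simple fourfolds, and no simply connected projective manifold with $c_1=0$ is even contact.

These results are not a full classification. We do not know whether an even contact manifold can be of general type. We do not settle the rationally connected case either; it is tied to a conjecture of Touzet on foliations (Remark \ref{rem:touzet}).

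Several ingredients have precedents. In the real category the flexibility of even contact structures is due to McDuff \cite{Mc}. Translation invariant twisted $1$-forms appear, in the integrable case, in Ghys' work on foliations of tori \cite{Gh} and in the turbulent foliations of \cite{Br}. Our Example \ref{ex:hyp} generalizes the Lorentzian tube over an abelian threefold of \cite{PS}. The quotients we use are of the classical Kummer type, and Example \ref{ex:three} is a fourfold analogue of Schoen's fiber products \cite{Sc}. For a recent classification of line fields with a different transverse structure, see \cite{Dr2}.

Section \ref{sec:basic} collects the global constraints and the local computations that we need. Section \ref{sec:ex} contains the simplest examples and the proof of Theorem \ref{thm:kodaira}. Theorems \ref{main-thm} and \ref{thm:c1} are proved in Sections \ref{sec:thm} and \ref{sec:c1}.

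%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Basic properties}\label{sec:basic}

\subsection{Global properties.}

\begin{defn}
Let $X$ be a complex manifold of dimension $2n\geq4$. An {\it even contact structure} on $X$ is the kernel $\cE\subset T_X$ of a form $\theta\in H^0(X,\Omega_X\otimes N)$, with $N$ a line bundle, such that $\theta\wedge(d\theta)^{n-1}$ vanishes nowhere.
\end{defn}

The condition is independent of the local trivialization of $N$ used to compute $d\theta$. It says that $\theta$ has no zeroes and that $d\theta|_\cE$ has rank $2n-2$ everywhere. The kernel of $d\theta|_\cE$ is a line subbundle $L$, and
\begin{equation}\label{eq:selfdual}
\cE/L\cong(\cE/L)^\vee\otimes N,\qquad \omega_X^{-1}\cong L\otimes N^{n}.
\end{equation}
When $X$ is projective we will use three known facts.
\begin{itemize}
\item[(A)] $N^{-1}$ is not pseudoeffective. Otherwise we would have $\theta\wedge d\theta=0$, by \cite{De}.
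\item[(B)] If $L^{-1}$ is not nef, then $X$ is a $\P^1$-bundle \cite[Prop.~4.3]{PS}.
\item[(C)] All Chern numbers of $T_X/L$ vanish. This is Bott's vanishing theorem for the nonsingular foliation $L$, see \cite{BB}.
\end{itemize}

\begin{lem}\label{lem:chern}
Assume that $X$ is projective and $c_1(X)=0$, and set $\nu=c_1(N)\in H^2(X,\Q)$. Then $\nu$ is nef and non-zero, $\chi(\cO_X)=0$, and
\begin{equation}\label{eq:c3}
c_3(X)+c_2(X)\,\nu+\gamma\,\nu^3=0\quad\mbox{in }H^6(X,\Q),\qquad \gamma=\frac{n(n+1)(2n+1)}{6}.
\end{equation}
\end{lem}

\begin{proof}
By (\ref{eq:selfdual}) we have $c_1(L)=-n\nu$. Since $X$ is not uniruled, $\nu$ is nef by (B), and it is non-zero by (A). The equality
$$c(T_X)=\big(1-c_1(T_X/L)\big)\,c(T_X/L)$$
and (C) show that the Chern numbers of $X$ vanish. Hence $\chi(\cO_X)=0$.

The first isomorphism in (\ref{eq:selfdual}) shows that the components of odd degree of
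$$
{\rm ch}(\cE/L)\,e^{-\nu/2}=\Big(2n-c_2(X)+\frac{c_3(X)}2+\cdots\Big)e^{-\nu/2}-e^{\nu/2}-e^{-(2n+1)\nu/2}
$$
are zero. The component of degree three is
$$
\frac{c_3(X)}2+\frac{c_2(X)\,\nu}2+\frac{(2n+1)^3-(2n+1)}{48}\,\nu^3,
$$
and this gives (\ref{eq:c3}).
\end{proof}

\subsection{Local properties.}

The following observation is standard.

\begin{lem}\label{lem:transverse}
A smooth hypersurface of a contact manifold of dimension $2n+1$ which is nowhere tangent to the contact distribution inherits an even contact structure.
\end{lem}

\begin{proof}
The restriction of a symplectic form to a hyperplane has a kernel of dimension one.
\end{proof}

Next we study forms invariant under translations.

\begin{lem}\label{lem:invariant}
Let $U$ be a manifold of dimension $2n-r$, and let $A$ be a complex torus with linear coordinates $z_1,\dots,z_r$. Consider on $U\times A$ the form
$$\theta=\alpha+s_1\,dz_1+\dots+s_r\,dz_r,$$
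where $\alpha$ is a $1$-form and the $s_i$ are functions on $U$.
\begin{enumerate}
\item If $\theta$ is even contact, then $r\leq n+1$.
\item If $r=n+1$, then $\theta$ is even contact if and only if the $s_i$ have no common zero and $(s_1:\dots:s_{n+1}):U\to\P^n$ is an immersion.
\item Let $n=r=2$ and $t\in U$. The $1$-jets of $(\alpha,s_1,s_2)$ at $t$ for which $\theta\wedge d\theta$ vanishes on $\{t\}\times A$ form an algebraic subset of codimension $3$.
\end{enumerate}
\end{lem}

\begin{proof}
We have $d\theta=d\alpha+\sum ds_i\wedge dz_i$. Thus $T_A\cap\cE$ is isotropic for $d\theta$, of dimension at least $r-1$. Isotropic subspaces of $\cE$ have dimension at most $n$, which proves 1.

If $r=n+1$, then $\dim U=n-1$. Every term of $d\theta$ contains a differential from $U$, so the terms involving $\alpha$ or $d\alpha$ do not contribute:
$$\theta\wedge(d\theta)^{n-1}=\Big(\sum s_i\,dz_i\Big)\wedge\Big(\sum ds_i\wedge dz_i\Big)^{n-1}.$$
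Up to non-zero constants, the coefficients of this form are the maximal minors of the $n\times(n+1)$ matrix whose rows are $(s_1,\dots,s_{n+1})$ and its first partial derivatives. This proves 2.

For 3, write $V=T_{U,t}\oplus T_{A,0}$, and let $\Lambda\subset\bigwedge^2V^\vee$ be the $5$-dimensional space of forms vanishing on $\bigwedge^2T_{A,0}$. The linear map sending a $1$-jet to $(\theta,d\theta)\in V^\vee\oplus\Lambda$ is surjective. It is therefore enough to compute the codimension of the set of pairs $(\theta,\beta)$ with $\theta\wedge\beta=0$. The pairs with $\theta=0$ have codimension $4$. If $\theta\neq0$, then $\beta$ must lie in the $3$-dimensional space $\theta\wedge V^\vee$. When $\theta|_{T_{A,0}}\neq0$ this space meets $\Lambda$ in a plane, which gives codimension $3$. The pairs with $\theta\neq 0$ and $\theta|_{T_{A,0}}=0$ have codimension $2+2=4$.
\end{proof}

\begin{rem}\label{rem:generic}
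We use part 3 as follows. Let $U$ be a smooth algebraic surface, and take a finite-dimensional vector space of invariant algebraic $1$-forms on a principal $A$-bundle over $U$, twisted by a line bundle on $U$. Suppose that this space generates all $1$-jets at every point of $U$. Then the pairs $(t,\theta)$ such that $\theta$ is not even contact over $t$ have codimension $3>\dim U$. Hence a general $\theta$ is even contact over the whole of $U$.
\end{rem}

The last lemma of this section says that even contact structures survive the Kummer construction.

\begin{lem}\label{lem:resolution}
Let $\sigma$ be an involution of a complex fourfold $W$ whose fixed locus $F$ is a surface, and let $\theta$ be an even contact $1$-form with $\sigma^*\theta=\theta$. Let $\widetilde W$ be the blow-up of $W$ along $F$. Then $\theta$ induces a holomorphic even contact form on the manifold $\widetilde W/\sigma$.
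\end{lem}

\begin{proof}
Only the points over $F$ need attention. Take coordinates in which $\sigma(x,y,u,v)=(x,y,-u,-v)$. Then
$$\theta=a\,dx+b\,dy+p\,du+q\,dv,$$
where $a,b$ are even and $p,q$ are odd in $(u,v)$. Write $p=p_1u+p_2v+\cdots$ and $q=q_1u+q_2v+\cdots$, with $p_j,q_j$ functions of $(x,y)$, and put $\theta_0=\theta|_F$. At the points of $F$,
$$\theta\wedge d\theta=(q_1-p_2)\,\theta_0\wedge du\wedge dv.$$
So neither $\theta_0$ nor $q_1-p_2$ has a zero.

Up to exchanging $u$ and $v$, every point of $\widetilde W/\sigma$ over $F$ lies in the chart with coordinates $x$, $y$, $\xi=u^2$, $t=v/u$. In this chart
$$\theta=a\,dx+b\,dy+P\,d\xi+Q\,dt,\qquad P=\frac{p+tq}{2u},\quad Q=uq.$$
The four coefficients are holomorphic and even in $u$, so they are holomorphic in $\xi$. Modulo $\xi$, the functions $a$ and $b$ do not depend on $t$. Moreover
$$P=\tfrac12\big(p_1+(p_2+q_1)t+q_2t^2\big)+O(\xi),\qquad Q=\xi\,(q_1+q_2t)+O(\xi^2).$$
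Along $\xi=0$ we obtain $i_{\partial_t}\theta=0$ and
$$i_{\partial_t}d\theta=(\partial_tP-\partial_\xi Q)\,d\xi=\tfrac12(p_2-q_1)\,d\xi.$$
Therefore $i_{\partial_t}(\theta\wedge d\theta)=\tfrac12(q_1-p_2)\,\theta_0\wedge d\xi\neq0$ there.
\end{proof}

Fundamental groups of quotients will be computed with Armstrong's theorem \cite{Ar}: if a group $\Delta$ acts properly discontinuously on a simply connected manifold, the fundamental group of the quotient is $\Delta$ modulo the subgroup generated by the elements having a fixed point.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Examples}\label{sec:ex}

\begin{ex}[Abelian fibrations]\label{ex:product}
Let $S$ be any smooth projective surface, $N$ a very ample line bundle on it, and $A$ an abelian surface. For $m\gg0$ the sections of $(\Omega_S\oplus\cO_S^{\oplus2})\otimes N^m$ generate $1$-jets. By Remark \ref{rem:generic}, $S\times A$ is even contact.

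Now let $X$ be a non-simple abelian fourfold. By Poincar\'e's reducibility theorem it has a quotient $X\to B$ with connected kernel and $\dim B\in\{1,2\}$. If $\dim B=2$, apply Remark \ref{rem:generic} to $H^0(X,\Omega_X)\otimes H^0(B,N)$, with $N$ very ample on $B$. If $\dim B=1$, embed $B$ as a plane cubic by $(s_1:s_2:s_3)$, and choose $1$-forms $dz_1,dz_2,dz_3$ on $X$ restricting to a basis on the kernel. Then $\sum s_i\,dz_i$ is even contact by Lemma \ref{lem:invariant}.2.
\end{ex}

\begin{ex}[Invariant hypersurfaces]\label{ex:hyp}
Let $Y$ be a projective manifold of dimension $y$, with $0\leq y\leq n$, and let $A$ be an abelian variety of dimension $r=n+1-y$. Let $P\to Y$ be the $\P^n$-bundle of lines in $\Omega_Y\oplus\cO_Y^{\oplus r}$. The manifold $P\times A$ parametrizes the lines in $\Omega_{Y\times A}$. It therefore has a tautological contact form $\theta$ with values in $\cO_P(1)$, which is $A$-invariant. Note that $\omega_P=\cO_P(-n-1)$.

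Let $Z=\{f=0\}$ be a general member of a very ample linear system on $P$. We claim that $Z\times A$ is nowhere tangent to the contact distribution. At a point of tangency $\theta$ vanishes on $T_A$, so the point lies over the subvariety $P_0\subset P$ of lines in $\Omega_Y$. This subvariety has dimension $2y-1$, and is empty if $y=0$. At a given point of $P_0$, the conditions $f=0$ and $df\in\C\,\theta$ have codimension $\dim P=y+n$. Since $y+n>2y-1$, the claim follows. By Lemma \ref{lem:transverse}, $X=Z\times A$ is an even contact manifold of dimension $2n$.
\end{ex}

\begin{proof}[Proof of Theorem \ref{thm:kodaira}]
In Example \ref{ex:hyp}, let $H$ be the pull-back to $P$ of an ample line bundle on $Y$. Take $Z\in|\cO_P(d)\otimes H^m|$ with $m\gg0$. Then $\omega_Z$ is the restriction of $\cO_P(d-n-1)\otimes H^m$. For $d=n+1$ it is semiample and $\kappa(X)=y$. For $d=n+2$ it is ample and $\kappa(X)=y+n-1$. As $y$ runs from $0$ to $n$, we get all the values $0,\dots,2n-1$.
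\end{proof}

The manifolds above have infinite fundamental group. The next one is a simple model for the proof of Theorem \ref{main-thm}.

\begin{ex}[Three elliptic surfaces]\label{ex:three}
Choose a basis $f_1,f_2,f_3$ of the binary quadratic forms such that $f_1f_2f_3$ has six distinct roots. The equations $s_i^2=f_i(t_0,t_1)$ define a smooth curve $T\subset\P^4$ of genus $5$. The map $(s_1:s_2:s_3):T\to\P^2$ is an immersion. Where $s_1s_2s_3\neq0$ this holds because $T\to\P^1$ is \'etale and $(f_1:f_2:f_3)$ is an embedding. Where $s_i=0$, the function $s_i/s_j$ is a local coordinate for $j\neq i$.

Let $E_i=\C/\Lambda_i$ be three elliptic curves. By Lemma \ref{lem:invariant}.2, the form
$$\theta=s_1\,dz_1+s_2\,dz_2+s_3\,dz_3$$
is even contact on $W=T\times E_1\times E_2\times E_3$. Let $\sigma_i$ change the signs of $s_i$ and $z_i$. These involutions generate a group $G\cong(\Z/2)^3$ preserving $\theta/t_0$ and $\theta/t_1$. The $\sigma_i$ are its only non-trivial elements with fixed points, and they fix disjoint surfaces. Blow up these surfaces and divide by $G$. By Lemma \ref{lem:resolution} the result is an even contact fourfold $X$. It is the fiber product over $\P^1$ of three rational elliptic surfaces. Since $X\to W/G$ is crepant, $\kappa(X)=\kappa(W)=1$.

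The lifts of the elements of $G$ to the universal cover of $W$ form a group $(\Lambda_1\oplus\Lambda_2\oplus\Lambda_3)\rtimes\Phi$, where $\Phi$ is a Fuchsian group generated by six involutions, two over each $\sigma_i$. If $\varphi$ is one of those over $\sigma_i$, then $(\ell,\varphi)$ has a fixed point for every $\ell\in\Lambda_i$. Such elements generate the group, and they still have fixed points after the blow-up. Hence $X$ is simply connected.
\end{ex}

\begin{rem}\label{rem:touzet}
Let $\cF\subset T_Y$ be a line field on a manifold of dimension $n+1$, locally spanned by $\partial/\partial x_0$. The lines in $\Omega_Y$ that annihilate $\cF$ form a $\P^{n-1}$-bundle over $Y$. It carries the even contact form $\sum_{i\geq1}p_i\,dx_i$, whose kernel projects onto $\cF$. A classification of rationally connected even contact manifolds would therefore include that of line fields on rationally connected manifolds. Touzet's conjecture (see \cite{Dr1}) predicts that these are tangent to $\P^1$-fibrations.
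\end{rem}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Fundamental groups of even contact fourfolds}\label{sec:thm}

The fourfold of Theorem \ref{main-thm} will be a resolution of $(T\times E_1\times E_2)/G$, where $T$ is a surface and $G=\{1,\sigma_1,\sigma_2,\sigma_1\sigma_2\}\cong(\Z/2)^2$. Fixed curves of $\sigma_i$ on $T$ will kill the fundamental group of $E_i$. Along these curves, invariance restricts the available jets, and Remark \ref{rem:generic} does not apply. We get around this by making the curves contractible, with a neighborhood on which an even contact form can be written explicitly.

By the Lefschetz theorem we may write $\Gamma=\pi_1(S)$ for a smooth projective surface $S$.

\subsection{The base surface}

\begin{prop}\label{prop:surface}
There exist a smooth projective surface $T$ with an action of $G$, and a $G$-invariant morphism $T\to S$, with the following properties.
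\begin{enumerate}
\item $\omega_T$ is ample, and $\pi_1(T)\to\pi_1(S)$ is an isomorphism.
\item $\sigma_1\sigma_2$ has no fixed point. The fixed locus $\Sigma_i$ of $\sigma_i$ consists of two disjoint smooth curves, exchanged by the other generator.
\item There is an equivariant morphism $T\to\overline T$ onto a projective surface which contracts the four components of $\Sigma=\Sigma_1\cup\Sigma_2$ to four distinct points, and is an isomorphism elsewhere.
\item Near each component of $\Sigma_i$, this morphism is analytically the blow-up of the vertex of the cone $\{w_1^4+w_2^4+w_3^4=0\}\subset\C^3$, with $\sigma_i$ acting as $-1$ on $\C^3$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $G$ act on the $12$-fold $M=S\times\P^5\times\P^5$, with $\sigma_i$ acting only on the $i$-th copy of $\P^5$, by ${\rm diag}(1,1,1,-1,-1,-1)$. The fixed locus of $\sigma_i$ has dimension $9$, and that of $\sigma_1\sigma_2$ has dimension $6$. Let $H$ be a very ample line bundle on $M/G$; we use the same letter for its pull-backs. Hyperplane sections of $M/G$ give a base point free system of ample invariant divisors on $M$. Let $Y$ be the intersection of nine general members.

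By the theorems of Bertini and Lefschetz, $Y$ is a smooth connected threefold and $\pi_1(Y)\cong\pi_1(S)$. The element $\sigma_1\sigma_2$ acts freely on $Y$, and each $\sigma_i$ has a finite non-empty fixed set. Pick a fixed point $p_i$ of $\sigma_i$. Its stabilizer is $\langle\sigma_i\rangle$. Since it is an isolated fixed point, there are analytic coordinates $w_1,w_2,w_3$ centered at $p_i$ in which $\sigma_i=-1$.

Let $\cI\subset\cO_Y$ be the $G$-invariant ideal of finite colength that equals $(w_1^4,w_2^4,w_3^4)$ at $p_1$ and at $p_2$, and is trivial outside the four points of $Gp_1\cup Gp_2$. It is generated by invariant functions. Hence, for $k\gg0$, the invariant global sections of $\cI\otimes H^k$ generate this sheaf. Let $f$ be a general such section, and put $\overline T=\{f=0\}$. Away from the four points, $\overline T$ is smooth and contains no fixed point of any $\sigma_i$.

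Trivialize $H$ near $p_i$ by an invariant section, and write $f=\sum u_jw_j^4$. By averaging we may assume the $u_j$ to be $\sigma_i$-invariant. They are units because $f$ is general. Replacing $w_j$ by $u_j^{1/4}w_j$, we get $f=w_1^4+w_2^4+w_3^4$, and still $\sigma_i=-1$.

Let $\widetilde Y$ be the blow-up of the four points, $R$ its exceptional divisor, and $T$ the strict transform of $\overline T$. Then $T$ is smooth, and properties 2, 3 and 4 hold. Moreover $T\in|H^k(-4R)|$, and $\omega_T$ is the restriction of $\omega_Y\otimes H^k(-2R)$. Both line bundles are ample on $\widetilde Y$ for $k\gg0$. So $\omega_T$ is ample, and the Lefschetz theorem gives $\pi_1(T)\cong\pi_1(\widetilde Y)\cong\pi_1(S)$.
\end{proof}

On the cone in property 4, the vectors $(w_j)$ and $(dw_j)$ are both orthogonal to $(w_j^3)$. Therefore
\begin{equation}\label{eq:lambda}
\lambda=\frac{w_1dw_2-w_2dw_1}{w_3^3}=\frac{w_2dw_3-w_3dw_2}{w_1^3}=\frac{w_3dw_1-w_1dw_3}{w_2^3}
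\end{equation}
is a well defined $1$-form outside the vertex, and $\sigma_i^*\lambda=-\lambda$. Consider the chart of the blow-up given by $(w_1,w_2,w_3)=(w,wx,wy)$, with $1+x^4+y^4=0$. In it $\sigma_i(w,x,y)=(-w,x,y)$, and
\begin{equation}\label{eq:eta}
\lambda=\frac{\eta}{w},\qquad \eta=\frac{dx}{y^3}=-\frac{dy}{x^3}.
\end{equation}
The form $\eta$ is holomorphic and nowhere zero on the affine quartic curve. The other two charts are symmetric.

\subsection{The even contact form}

Fix elliptic curves $E_i=\C/\Lambda_i$ with coordinates $z_i$, for $i=1,2$. Let $\sigma_i$ act as $-1$ on $E_i$ and trivially on the other curve, and let $G$ act diagonally on $W=T\times E_1\times E_2$.

\begin{prop}\label{prop:form}
There are families of arbitrarily large dimension of $G$-invariant even contact structures on $W$ which, near every fixed point of $\sigma_i$, are defined by a $\sigma_i$-invariant $1$-form.
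\end{prop}

\begin{proof}
Consider the $G$-sheaf
$$\cV=\big(\Omega_T\oplus\cO_T\,dz_1\oplus\cO_T\,dz_2\big)\otimes\cO_T(\Sigma).$$
Its sections are the translation invariant $1$-forms on $W$ with at most simple poles over $\Sigma$, and $G$ acts by pull-back of forms. Let $q:T\to B=\overline T/G$ be the natural map. It contracts $\Sigma_i$ to a point $o_i$, and it is an \'etale $G$-cover over $B^\circ=B\setminus\{o_1,o_2\}$. Let $\cG\subset q_*\cV$ be the direct summand on which both $\sigma_1$ and $\sigma_2$ act as $-1$. It is coherent, and $q^*\cG=\cV$ over $B^\circ$.

Let $H$ be very ample on $B$, and put $V_m=H^0(B,\cG\otimes H^m)$. Each $\theta\in V_m$ is a holomorphic $1$-form on $W$ with values in the pull-back of $\cO_T(\Sigma)\otimes q^*H^m$, and its kernel is $G$-invariant. Trivialize $H$ near $o_1$ and $o_2$. Then, over the chart (\ref{eq:eta}), $\theta$ is represented by the holomorphic form $w\theta$. This form is $\sigma_i$-invariant, because $w$ and $\theta$ both change sign. We show that a general $\theta\in V_m$ is even contact when $m\gg0$.

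\medskip
\noindent{\it Outside $\Sigma$.} For $m\gg0$ the sheaf $\cG\otimes H^{m-1}$ is globally generated. As $H$ is very ample, $V_m$ generates the $1$-jets of $\cG\otimes H^m$ at every point of $B^\circ$. It therefore generates those of $\cV\otimes q^*H^m$ at every point of $T\setminus\Sigma$. By Remark \ref{rem:generic}, a general $\theta\in V_m$ is even contact over $T\setminus\Sigma$.

\medskip
\noindent{\it Along $\Sigma$.} Since $\Sigma$ is compact, being even contact at all points over $\Sigma$ is a Zariski open condition on $\theta\in V_m$. It is enough to find one $\theta$ satisfying it.

Near one component of $\Sigma_i$ take the form $\lambda+dz_i$, with $\lambda$ as in (\ref{eq:lambda}). It is a section of $\cV$ on which $\sigma_i$ acts as $-1$. Near the second component take minus its pull-back by the other generator of $G$. Direct images by proper morphisms commute with analytification, so we have defined an element of the analytic stalk of $\cG$ at $o_i$.

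For $m\gg0$, Serre vanishing shows that $V_m$ surjects onto $\bigoplus_i\cG/\fm_{o_i}\cG$. Hence some $\theta\in V_m$ is congruent to these two elements modulo $\fm_{o_i}\cG$. A function in $\fm_{o_i}$ pulls back to a $\sigma_i$-invariant function vanishing on $\{w=0\}$, and such a function is divisible by $w^2$. So in the chart (\ref{eq:eta}) we have
$$w\theta=\eta+w\,dz_i+w^2\beta$$
for a holomorphic $1$-form $\beta$. Since $d\eta=0$, along $w=0$ we get
$$(w\theta)\wedge d(w\theta)=\eta\wedge dw\wedge dz_i\neq0.$$
By $G$-invariance the same holds over all of $\Sigma$.

\medskip
Thus a general $\theta\in V_m$ is even contact on $W$. Two such forms with the same kernel differ by a nowhere vanishing function on $W$, hence by a constant. Finally, $\dim V_m\to\infty$ as $m\to\infty$.
\end{proof}

\subsection{The quotient}

\begin{proof}[Proof of Theorem \ref{main-thm}]
The element $\sigma_1\sigma_2$ acts freely on $W$. The fixed loci of $\sigma_1$ and $\sigma_2$ are the disjoint smooth surfaces $\Sigma_1\times E_1[2]\times E_2$ and $\Sigma_2\times E_1\times E_2[2]$. Let $b:\widetilde W\to W$ be their blow-up, with exceptional divisor $F$, and let $\rho:\widetilde W\to X=\widetilde W/G$ be the quotient. The non-trivial stabilizers on $\widetilde W$ are generated by reflections along $F$, so $X$ is a smooth projective fourfold. By Lemma \ref{lem:resolution}, the structures of Proposition \ref{prop:form} induce even contact structures on $X$. Distinct structures remain distinct.

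We have $b^*\omega_W(F)\cong\omega_{\widetilde W}\cong\rho^*\omega_X(F)$. Thus $\rho^*\omega_X$ is the pull-back of the ample line bundle $\omega_T$. Since $\rho$ is finite and surjective, $\omega_X$ is semiample and $\kappa(X)=2$.

It remains to compute $\pi_1(X)$. Let $S'$ be the universal cover of $S$. By Proposition \ref{prop:surface}.1, the universal cover of $T$ is $T'=T\times_SS'$. The map $T\to S$ is $G$-invariant, so $\Gamma\times G$ acts on $T'$. The universal cover of $\widetilde W$ is a blow-up of $T'\times\C^2$, and $X$ is its quotient by
$$\Delta=\Gamma\times\big(\Lambda_1\rtimes\langle\sigma_1\rangle\big)\times\big(\Lambda_2\rtimes\langle\sigma_2\rangle\big).$$
An element of $\Delta$ with a fixed point has trivial component in $\Gamma$, because $\Gamma$ acts freely on $S'$. On the other hand, for $\ell\in\Lambda_i$ the element $(\ell,\sigma_i)$ fixes the points over $\Sigma_i$ with $z_i=\ell/2$, and also the exceptional curves over them. These elements generate the last two factors of $\Delta$. Armstrong's theorem now gives $\pi_1(X)\cong\Gamma$.
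\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Even contact manifolds with $c_1=0$}\label{sec:c1}

The existence statements in Theorem \ref{thm:c1} were proved in Example \ref{ex:product}. For the rest we use the Beauville--Bogomolov decomposition \cite{Be}. After a finite \'etale cover we may assume that
$$X=A\times Y_1\times\dots\times Y_k,$$
where $A$ is an abelian variety, possibly a point, and each $Y_j$ is either Calabi--Yau or irreducible holomorphic symplectic of dimension at least $4$. We keep the notation of Lemma \ref{lem:chern}.

\subsection{Case I: $X$ is an abelian variety}

\begin{prop}\label{prop:abelian}
If $k=0$, then $X$ is a non-simple abelian fourfold, and $\cE$ is invariant under an abelian subvariety of dimension $2$ or $3$.
\end{prop}

\begin{proof}
As $T_X$ is trivial, the surjection $\theta:T_X\to N$ defines a morphism $X\to\P^{2n-1}$. Like every morphism from an abelian variety, it factors as a quotient $X\to B=X/A_0$ by an abelian subvariety, followed by a finite map. So $\cE$ is $A_0$-invariant, and $\nu$ is the pull-back of an ample class on $B$.

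Since $\nu\neq0$ we have $\dim B\geq1$. Equation (\ref{eq:c3}) reduces to $\nu^3=0$, so $\dim B\leq2$. By Lemma \ref{lem:invariant}.1, $2n-\dim B\leq n+1$. Therefore either $n=2$, and we are done, or $n=3$ and $\dim B=2$.

In the second case, Lemma \ref{lem:invariant}.2 shows that the restriction of $\theta$ to the tangent directions of $A_0$ defines an immersion $s:B\to\P^3$. Its normal bundle has rank one and $T_B$ is trivial. Hence
$$0=c_2(s^*T_{\P^3})=6\,c_1\big(s^*\cO_{\P^3}(1)\big)^2.$$
This is impossible, because $s$ is finite.
\end{proof}

\subsection{Case II: $X$ has a simply connected factor}

\begin{prop}\label{prop:CY}
If $k\geq1$, then $k=1$, the manifold $Y_1$ is Calabi--Yau, $1\leq\dim A\leq n+1$, and $\cE$ is $A$-invariant.
\end{prop}

\begin{proof}
Write $X=Y\times X'$, where $Y$ is one of the $Y_j$. Let $h$ be an ample class on $Y$, and put $d=\dim Y$. The Ricci-flat metric in the class $h$ is not flat, so $c_2(Y)\,h^{d-2}>0$. As $Y$ is simply connected, $\nu=\nu_Y+\nu'$, where $\nu_Y$ and $\nu'$ are nef classes on the two factors. The K\"unneth component of (\ref{eq:c3}) in $H^4(Y)\otimes H^2(X')$ is
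$$\big(c_2(Y)+3\gamma\,\nu_Y^2\big)\otimes\nu'=0.$$
The first factor has positive intersection with $h^{d-2}$. Hence $\nu'=0$. If $k\geq2$, applying this to $Y_1$ and to $Y_2$ gives $\nu=0$, against Lemma \ref{lem:chern}. So $X=Y\times A$ and $\nu=\nu_Y\neq0$.

Suppose that $Y$ is irreducible holomorphic symplectic of dimension $2m\geq4$. Then $c_3(Y)=0$ in rational cohomology, and (\ref{eq:c3}) gives
\begin{equation}\label{eq:hk}
c_2(Y)\,\nu_Y\,h^{2m-3}=-\gamma\,\nu_Y^3\,h^{2m-3}\leq0.
\end{equation}
Let $q$ be the Beauville--Bogomolov form. By \cite{Fu} there is a constant $C$ such that $c_2(Y)\,x^{2m-2}=C\,q(x)^{m-1}$ for all $x\in H^2(Y)$. Taking $x=h$ shows that $C>0$. Differentiating at $h$ in the direction $\nu_Y$, we get
$$c_2(Y)\,\nu_Y\,h^{2m-3}=C\,q(h)^{m-2}\,q(h,\nu_Y).$$
The form $q$ is Lorentzian on real $(1,1)$-classes, and $\nu_Y$ is a non-zero class in the closure of the positive cone. So $q(h,\nu_Y)>0$, which contradicts (\ref{eq:hk}). Thus $Y$ is Calabi--Yau.

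If $A$ were a point, $X$ would be a Calabi--Yau manifold of even dimension, and $\chi(\cO_X)=2$. This is excluded by Lemma \ref{lem:chern}, so $\dim A\geq1$.

Finally, $H^1(Y,\cO_Y)=0$ implies that $N=N_Y\boxtimes N_A$, and $N_A$ is numerically trivial. The bundle $\Omega_X$ is trivial on each $\{y\}\times A$, so $\theta$ provides a non-zero section of $N_A$. Hence $N_A\cong\cO_A$, and
$$\theta\in H^0(Y,\Omega_Y\otimes N_Y)\oplus\big(H^0(Y,N_Y)\otimes H^0(A,\Omega_A)\big).$$
Therefore $\theta$ is $A$-invariant, and $\dim A\leq n+1$ by Lemma \ref{lem:invariant}.1.
\end{proof}

Propositions \ref{prop:abelian} and \ref{prop:CY} complete the proof of Theorem \ref{thm:c1}.

\begin{rem}
The bound $\dim A\leq n+1$ is attained for every $n\geq3$: in Lemma \ref{lem:invariant}.2, take a smooth hypersurface of degree $n+1$ in $\P^n$.

The value $\dim A=1$ also occurs. Let $\theta_0$ be the contact form of $\P^3$, let $s$ be the fiber coordinate on the total space of $\cO_{\P^3}(2)$, and let $E$ be an elliptic curve. Then $\theta_0+s\,dz$ is a contact form on the product of this total space with $E$. For general forms $a_4,a_6$ of degrees $4$ and $6$, the threefold $Y=\{s^3+a_4s+a_6=0\}$ is a Calabi--Yau sextic in $\P(1,1,1,1,2)$. A tangency of $Y\times E$ with the contact distribution would require $s=a_4=a_6=0$ and $da_6\wedge\theta_0=0$. At each point of $\P^3$ these are four independent conditions on $(a_4,a_6)$, so for a general pair they hold nowhere. Hence $Y\times E$ is even contact.

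In contrast, the product of a smooth quintic threefold with $E$ is not even contact. Writing $\nu$ as $j$ times the hyperplane class, equation (\ref{eq:c3}) becomes $-200+50j+25j^3=0$, which has no integral solution.
\end{rem}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
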